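\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\DV}{DV}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cA}{\mathbf{c}\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}

\title{Coincidence of freeness for the affinographic and bias arrangements of a gain graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gain graph with gains in $\Z$ or $\F_p$ determines an affinographic arrangement and a bias arrangement.
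Suyama, Torielli, and Tsujie asked whether the cone over the first is free exactly when the second is free.
We prove that this is so for every gain graph, every prime $p$, and every admissible parameter $q$.
We also give a gain graph whose two arrangements are free but not divisionally free.
\end{abstract}

\section{Introduction}

A central hyperplane arrangement is \textbf{free} if its logarithmic derivations form a free module.
This paper compares freeness for two arrangements built from the same combinatorial object.

\begin{definition}
Let $G$ be $\Z$ or $\F_p$.
A \textbf{gain graph} $\Gamma$ on $V=\{1,\dots,\ell\}$ is a finite set $E$ of \textbf{edges} $[a,b,g]=[b,a,-g]$, where $a\neq b$ are vertices and $g\in G$.
Its \textbf{affinographic arrangement}, in $\mathbb{Q}^\ell$ or $\F_p^\ell$, and its \textbf{bias arrangement}, in $\C^\ell$, are
\begin{align*}
\A(\Gamma)&=\{\{x_a-x_b=g\}\mid [a,b,g]\in E\},\\
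\B(\Gamma)&=\{\{x_a=0\}\mid a\in V\}\cup\{\{x_a=q^gx_b\}\mid [a,b,g]\in E\}.
\end{align*}
Here $q\in\C^\times$ is not a root of unity if $G=\Z$, and is a primitive $p$-th root of unity if $G=\F_p$.
We write $\cA(\Gamma)$ for the cone over $\A(\Gamma)$.
\end{definition}

The braid, Shi, and Catalan arrangements are affinographic.
Athanasiadis \cite{Ath} and Bailey \cite{Bai} found the same freeness criterion for $\cA(\Gamma)$ and for $\B(\Gamma)$ when $\A(\Gamma)$ lies between the braid and Shi arrangements.
Zaslavsky \cite{Zas} characterized supersolvability in both classes.
Suyama, Torielli, and Tsujie then proved the following.
In it, ``along edges'' means that the induction deletes and restricts to hyperplanes of edges only.

\begin{theorem}[\cite{STT}]\label{known}
\begin{enumerate}[(1)]
\item $\cA(\Gamma)$ is inductively (resp.\ divisionally) free along edges if and only if $\B(\Gamma)$ is.
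\item Suppose that $G=\F_2$, or that $G=\Z$, $\ell=3$, and $q$ is transcendental or positive real.
Then $\cA(\Gamma)$ is free if and only if $\B(\Gamma)$ is free.
\end{enumerate}
\end{theorem}

\begin{question}[{\cite[Section 1]{STT}}]\label{question}
Does the conclusion of Theorem \ref{known}(2) hold for all gain graphs?
If so, what explains it?
\end{question}

More recently, Liang, Wang, and Zhou \cite{LWZ} showed that freeness of $\cA(\Gamma)$ forces the underlying graph to be chordal.
Our main result settles Question \ref{question} with no restriction.

\begin{theorem}\label{main}
For every gain graph $\Gamma$ with gains in $\Z$ or $\F_p$, the following are equivalent.
\begin{enumerate}[(1)]
\item $\cA(\Gamma)$ is free.
\item $\B(\Gamma)$ is free.
\end{enumerate}
In particular, freeness of $\B(\Gamma)$ does not depend on $q$.
\end{theorem}

The link between the two arrangements is that $\cA(\Gamma)$ is the fibre at $q=1$ of a family whose general fibre is $\B(\Gamma)$.
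Freeness passes from a special fibre to the general one.
If two vertices are not joined, a height bound for determinantal ideals gives the converse by induction.
The remaining case rests on the next theorem.
A vertex is \textbf{universal} if $G=\F_p$ and it is joined to every other vertex by all $p$ edges.

\begin{theorem}\label{removable}
Suppose that $\ell\geq3$, that any two vertices are joined by an edge, and that $\B(\Gamma)$ is free.
Then one of the following holds.
\begin{enumerate}[(1)]
\item $\B(\Gamma\setminus f)$ is free for some edge $f$.
\item $\Gamma$ has a universal vertex.
\item $G=\F_p$, $\ell=3$, and $|E|\geq2p$.
\end{enumerate}
\end{theorem}

Theorem \ref{known}(1) does not cover all free gain graphs, as our last result shows.

\begin{theorem}\label{example}
There is a gain graph on three vertices with gains in $\F_{13}$ for which $\cA(\Gamma)$ and $\B(\Gamma)$ are free and neither is divisionally free.
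\end{theorem}

Several ideas are adapted from earlier work.
Proposition \ref{lift} is a version of the openness of freeness \cite{Yuz}.
The ideals $I_v$ and the forms in Step 8 are modelled on the residue ideals and clique forms of Abe and Murai \cite{AM}.
Lemma \ref{variance} is DiPasquale's deviation inequality \cite{DiP}, transferred from multiplicities on the braid arrangement.
Lemma \ref{four} parallels the classification of free multiplicities on $A_3$ \cite{DFMS}, and Steps 6 and 7 parallel the theory of signed-eliminable graphs \cite{ANN}.
Deletions from monomial line arrangements, as in Theorem \ref{example}, were studied by Marchesi and Vall\`es \cite{MV}.

Section \ref{sec:prelim} fixes notation and recalls known results.
Section \ref{sec:family} constructs the family, and Section \ref{sec:small} treats gain graphs on few vertices.
Theorem \ref{removable} is proved in Section \ref{sec:removable}, and Theorems \ref{main} and \ref{example} in Section \ref{sec:main}.

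\section{Preliminaries}\label{sec:prelim}

\subsection{Gain graphs}

We put $p=\infty$ when $G=\Z$.
Let $\Lambda_{ab}=\{g\mid[a,b,g]\in E\}$, $m_{ab}=|\Lambda_{ab}|$, and $\deg v=\sum_a m_{va}$.
The pair $ab$ is \textbf{full} if $m_{ab}=p$.
We call $\Gamma$ \textbf{pairwise joined} if all $m_{ab}\geq1$.
A set of vertices is identified with the gain graph induced on it, and $m(T)$ is the number of edges on a triple $T$.

A triangle is \textbf{balanced} if its gains, read cyclically, sum to $0$.
A \textbf{wedge} at $v$ over $ab$ is a pair of edges $[v,a,g]$, $[v,b,h]$ with $a\neq b$.
It is \textbf{open} if its \textbf{closing edge} $[a,b,h-g]$ is not in $E$.
A vertex is \textbf{simplicial} if there is no open wedge at it.
For an edge $f$ between $v$ and $a$, the contraction $\Gamma/f$ is $\Gamma-v$ together with the closing edges of all wedges at $v$ containing $f$.
It corresponds to restriction to the hyperplane of $f$ in both arrangements \cite[Section 2]{STT}.

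\subsection{Splines}

Given a polynomial ring $S$ and a linear form $\alpha_e$ for each edge, put
\[
M(\Gamma)=\{\theta\in S^V\mid \alpha_e\text{ divides }\theta_a-\theta_b\text{ for all }e=[a,b,g]\in E\}.
\]
Its elements are called \textbf{splines}.
If $\alpha_e=x_a-q^gx_b$, then $\theta\mapsto\sum\theta_ax_a\partial_a$ identifies $M(\Gamma)$ with $D(\B(\Gamma))$.
If $\alpha_e=x_a-x_b-gz$, then $M(\Gamma)$ is a complement of the Euler derivation in $D(\cA(\Gamma))$.
So in both cases we study freeness of $M(\Gamma)$.
It is unaffected by extending the field or adding variables.

Let $P_{ab}$ be the product of the $\alpha_e$ between $a$ and $b$, and let $P_v=\prod_aP_{va}$.
With $\mathbf{e}_v$ the unit vector, $P_v\mathbf{e}_v$ is a spline, and so is $\mathbf1=(1,\dots,1)$.
If $p<\infty$, there is also the spline $X$ with $X_a=x_a^p$, respectively $X_a=x_a^p-z^{p-1}x_a$.

A free $M(\Gamma)$ has a basis consisting of $\mathbf1$ and elements of degrees $d_1\leq\dots\leq d_{\ell-1}$, its \textbf{exponents}.
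Terao's factorization theorem and the identity $\chi(\A(\Gamma),t)=\chi(\B(\Gamma),t+1)$ of \cite{STT} give $\chi(\A(\Gamma),t)=t\prod(t-d_i)$ in both cases.
Hence, with $\tau$ the number of balanced triangles,
\begin{equation}\label{sums}
\sum d_i=|E|,\qquad \sum d_i^2=\sum_{a<b}m_{ab}^2+2\tau .
\end{equation}

We use the following facts; see \cite[Chapter 4]{OT} for localization and addition-deletion.
\begin{enumerate}[(F1)]
\item If $M(\Gamma)$ is free, so is the module of every induced gain graph.
Moreover, for $U\subseteq V$ and $\phi\colon U\to G$, the simple graph $\Gamma_\phi$ joining $a$ and $b$ when $\phi(a)-\phi(b)\in\Lambda_{ab}$ is chordal.
Indeed, both are localizations, and a graphic arrangement over any field is free if and only if its graph is chordal \cite{ER,Sta}.
\item If $M(\Gamma)$ and $M(\Gamma\setminus f)$ are free, then $M(\Gamma/f)$ is free and its exponents occur among those of each.
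Conversely, if $M(\Gamma/f)$ and one of the other two are free with nested exponents, the third is free.
\item The edges whose forms lie in a prime of height at most $2$ are all parallel, or two in number, or form a balanced triangle.
Consequently the restriction $M(\Gamma)\to M(\Gamma-v)$ is onto at such a prime, unless the prime is generated by an open wedge at $v$.
\end{enumerate}

\subsection{Sumsets}

For finite nonempty $A,B\subseteq G$, let $r(s)$ count the representations of $s$ as a sum of an element of $A$ and an element of $B$.
A \textbf{$d$-progression} is a set $\{g,g+d,\dots,g+nd\}$ with $d\neq0$.

\begin{theorem}\label{pollard}
Let $1\leq t\leq\min(|A|,|B|)$.
\begin{enumerate}[(1)]
\item \textup{(Pollard \cite{Pol})} $\sum_s\min(t,r(s))\geq t\min(p,|A|+|B|-t)$.
\item \textup{(Vosper \cite{Vos})} If $|A|,|B|\geq2$ and $|A+B|=|A|+|B|-1\leq p-2$, then $A$ and $B$ are $d$-progressions for a common $d$.
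\item \textup{(\cite{NOOS})} If $t\geq2$ and equality holds in (1), then $\min(|A|,|B|)=t$, or $|A|+|B|\geq p+t$, or $|A|=|B|=t+1$ and $B=g-A$ for some $g$, or $A$ and $B$ are $d$-progressions for a common $d$.
\end{enumerate}
\end{theorem}

The case $G=\Z$ follows by reducing modulo a large prime.

\section{A family containing both arrangements}\label{sec:family}

We define a discrete valuation ring $\mathcal O$ with uniformizer $\pi$.
If $G=\F_p$, let $\mathcal O=\Z[q]_{(q-1)}$.
If $G=\Z$, regard $q$ as an indeterminate and let $\mathcal O=\C[q]_{(q-q_0)}$, where $q_0$ is $1$ or a nonzero number that is not a root of unity.
In $\mathcal S=\mathcal O[x_1,\dots,x_{\ell-1},z]$ put $x_\ell=0$ and
\[
\alpha_{[a,b,g]}=x_a-q^gx_b-\frac{q^g-1}{q-1}\,z .
\]
Reversing an edge multiplies this form by a unit.
Let $\M(\Gamma)$ be the spline module over $\mathcal S$, and $M_0(\Gamma)$ the spline module over $S_0=\mathcal S/\pi\mathcal S$.

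Whenever $q-1$ is invertible, the substitution $y_a=x_a+z/(q-1)$ gives $\alpha_e=y_a-q^gy_b$.
So the \textbf{general fibre}, obtained by inverting $\pi$, is the module of $\B(\Gamma)$, with $q$ transcendental if $G=\Z$.
The \textbf{special fibre} $M_0(\Gamma)$ is the module of $\B(\Gamma)$ with parameter $q_0$ if $G=\Z$ and $q_0\neq1$.
Otherwise it is the module of $\cA(\Gamma)$.

\begin{proposition}\label{lift}
If $M_0(\Gamma)$ is free, then $\M(\Gamma)$ is free and $\M(\Gamma)/\pi\M(\Gamma)=M_0(\Gamma)$.
In particular the general fibre is free.
\end{proposition}

\begin{proof}
The module $\M=\M(\Gamma)$ is reflexive, and $\M/\pi\M$ embeds in $M_0=M_0(\Gamma)$.
The embedding is onto at primes of height at most $2$, because in each case of (F3) the same formulas give a basis over $\mathcal S$ and over $S_0$.
For a forest with multiple edges, use indicator vectors of components and $P_{ab}$ times the indicator vector of one side of $ab$.
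For a balanced triangle with $\alpha_{ac}=\alpha_{ab}+q^g\alpha_{bc}$, use $(1,1,1)$, $(0,\alpha_{ab},\alpha_{ac})$, and $(0,0,\alpha_{ac}\alpha_{bc})$.

The cokernel $C$ of the embedding thus has codimension at least $3$, and
\[
\Ext^1_{\mathcal S}(\M,S_0)=\Ext^1_{S_0}(\M/\pi\M,S_0)=\Ext^2_{S_0}(C,S_0)=0 .
\]
Hence $\pi$ acts surjectively on $\Ext^1_{\mathcal S}(\M,\mathcal S)$, which vanishes by Nakayama's lemma.
It follows that $\M^*/\pi\M^*=M_0^*$ is free.
So $\M^*$ and $\M$ are free.
Finally, $\M/\pi\M$ and $M_0$ are free and agree in codimension $1$, so they are equal.
\end{proof}

\begin{proposition}\label{nonjoined}
Let $\ell\geq3$ and $m_{vw}=0$ for some $v\neq w$.
Suppose that the general fibre is free and that $M_0(U)$ is free for all $U\subsetneq V$.
Then $M_0(\Gamma)$ is free.
\end{proposition}

\begin{proof}
We first show that $M_0(\Gamma)$ is free at each prime $\mathfrak p$ other than the irrelevant ideal.
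Only the edges with $\alpha_e\in\mathfrak p$ matter, so consider a connected component of the graph they form.
If it has a cycle of nonzero gain, it is an induced gain graph on a proper subset of $V$.
Otherwise it is some $\Gamma_\phi$, which is chordal by (F1).
In both cases its module is free.

Now consider the difference of restrictions
\[
\psi\colon\M(\Gamma-v)\oplus\M(\Gamma-w)\longrightarrow\M(\Gamma-v-w),
\]
with all modules taken over $\mathcal S$.
By Proposition \ref{lift} these modules are free, and $\psi$ induces the analogous map on both fibres.
The kernel of that map is the spline module of $\Gamma$.

No prime of height $2$ is generated by open wedges at both $v$ and $w$.
So by (F3) the cokernel has codimension at least $3$ on each fibre.
Wherever the kernel is free, the cokernel has projective dimension at most $2$, and therefore vanishes.
Hence $\operatorname{coker}\psi$ is supported at most at the ideal $(\pi,x_1,\dots,x_{\ell-1},z)$, of height $\ell+1$.

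After dividing the source by $(\mathbf1,\mathbf1)$, the map $\psi$ is a matrix of size $(\ell-2)\times(2\ell-3)$.
The minimal primes of its ideal of maximal minors have height at most $(2\ell-3)-(\ell-2)+1=\ell$ by \cite{EN}.
So $\psi$ is onto, and $M_0(\Gamma)$ is the kernel of a surjection of graded free modules.
\end{proof}

\section{Free gain graphs on few vertices}\label{sec:small}

In this section and the next, $M(\Gamma)$ is the module of $\B(\Gamma)$, and $\Gamma$ is called \textbf{free} if $M(\Gamma)$ is.
An edge $f$ of a free $\Gamma$ is \textbf{removable} if $\Gamma\setminus f$ is free.

\subsection{Open wedges}

Let $u_v(a,b)$ be the number of open wedges at $v$ over $ab$, and let $u_v$ be their total number.
Let $I_v$ be the intersection of the primes $(\alpha_f,\alpha_{f'})$ over all open wedges $\{f,f'\}$ at $v$.
Let $Q_v$ be the cokernel of $M(\Gamma)\to M(\Gamma-v)$.
Put
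\[
\rho_v(a,b)=m_{va}+m_{vb}-m_{ab}-1
\]
if $ab$ is not full, and $\rho_v(a,b)=-\infty$ if it is full.
We regard $M(\Gamma)^*$ as the set of vectors $\omega$ of rational functions such that $\sum\omega_a\theta_a\in S$ for all splines $\theta$.

\begin{lemma}\label{wedge}
Let $\Gamma$ be free and $D=\deg v$.
\begin{enumerate}[(1)]
\item The map $\omega\mapsto P_v\omega_v$ sends $M(\Gamma)^*$ onto $I_v$.
If $u_v>0$, then $S/I_v$ is Cohen--Macaulay and $Q_v\cong\Ext^2(S/I_v,S)(-D)$.
\item Each pair $ab$ with $u_v(a,b)>0$ gives a nonzero element of $Q_v$ of degree $D-\rho_v(a,b)-1$.
These elements are linearly independent.
\item Let $u_v>0$.
If $Q_v$ is generated by one element, of degree $D-e$, then $I_v$ is a complete intersection whose two degrees sum to $e$, so $u_v\leq e^2/4$.
If $Q_v$ is generated by two elements of degree at least $D-e$, then $e\geq2$ and $u_v\leq e^2/3$, with equality only if both have degree $D-e$.
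\item Let $f$ be an edge at $v$ lying in $\sigma$ open wedges at $v$.
If $I_v$ contains a form of degree at most $\sigma$ not divisible by $\alpha_f$, then $f$ is removable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (F3) the kernel of the map is the free module $M(\Gamma-v)^*$.
So its image $I$ has projective dimension at most $1$, and the associated primes of $S/I$ have height at most $2$.
At such a prime, $I$ is the unit ideal by (F3), except at an open wedge $\{f,f'\}$.
There the relevant graph is a path, and $I$ localizes to $(\alpha_f,\alpha_{f'})$.
Thus $I=I_v$.
Dualizing $0\to M(\Gamma-v)^*\to M(\Gamma)^*\to I_v(D)\to0$ gives the formula for $Q_v$.

(3) By (1), minimal generators of $Q_v$ of degrees $D-e_i$ correspond to relations of degrees $e_i\geq2$ in the Hilbert--Burch resolution of $I_v$.
One relation means a complete intersection.
With two relations, there are three generators, whose degrees $g_j$ satisfy $\sum g_j=e_1+e_2$ and $2u_v=e_1^2+e_2^2-\sum g_j^2$.
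Hence $u_v\leq(e_1^2-e_1e_2+e_2^2)/3$.

(2) Let $I_{ab}$ be the ideal $I_v$ of the triple $\{v,a,b\}$.
Its module $Q_v$ is generated by $P_{ab}\mathbf{e}_a$.
So by (3), $I_{ab}$ is a complete intersection whose degrees sum to $\rho_v(a,b)+1$.
The map $S/I_v\to\bigoplus S/I_{ab}$ is injective with cokernel of codimension at least $3$.
Hence $\bigoplus\Ext^2(S/I_{ab},S)$ embeds in $\Ext^2(S/I_v,S)$.

(4) Modulo $\alpha_f$, every element of $I_v$ is divisible by a fixed product of $\sigma$ distinct linear forms.
By hypothesis this product generates the image of $I_v$.
So $M(\Gamma)^*$ maps onto a free $S/(\alpha_f)$-module of rank one.
The kernel is therefore free.
It consists of the $\omega$ with no pole along $\alpha_f$, so it is $M(\Gamma\setminus f)^*$.
\end{proof}

\subsection{Three vertices}

A triple $T$ is \textbf{heavy} if $m(T)\geq2p$.
For a free triple, let $\gamma_T=d_2-d_1$.

\begin{lemma}\label{three}
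Let $T=\{v,a,b\}$ be free and pairwise joined.
Then
\[
d_1=\min\{\lfloor m(T)/2\rfloor,\ \deg v,\ \deg a,\ \deg b,\ p\},\qquad u_v(a,b)=(d_1-m_{ab})(d_2-m_{ab}).
\]
\end{lemma}

\begin{proof}
The second formula follows from \eqref{sums}.
For the first, name the vertices so that $C=\Lambda_{ab}$ is at least as large as $A=\Lambda_{av}$ and $B=\Lambda_{vb}$.
Let $d^*$ be the displayed minimum.
The splines $P_v\mathbf{e}_v$ and $X$ show that $d_1\leq d^*$.
Theorem \ref{pollard}(1) with $t=|A|+|B|-d^*$ (trivial for $t=0$) gives
\begin{equation}\label{chain}
u_v(a,b)=\sum_{s\notin C}r(s)\geq\sum_s\min(t,r(s))-t|C|\geq(d^*-|C|)(m(T)-d^*-|C|).
\end{equation}
Comparing with the second formula gives $d_1\geq d^*$.
\end{proof}

We will use the following consequences without comment.
\begin{itemize}
\item $u_v(a,b)>0$ if and only if $\rho_v(a,b)\geq1$.
In that case $u_v(a,b)\geq\rho_v(a,b)$, with equality if $\rho_v(a,b)\leq2$.
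\item $4u_v(a,b)=(\rho_v(a,b)+1)^2-\gamma_T^2$ if $ab$ is not full.
\item If $T$ is heavy, then $\gamma_T=m(T)-2p$, and $\mathbf1,X$ are part of a basis.
If $T$ is not heavy and its three numbers $\rho$ are at least $-2$, then $\gamma_T\in\{0,1\}$.
\end{itemize}

A triple is \textbf{metric} if its three numbers $\rho$ are at least $0$, and \textbf{strict} if they are at least $1$.
Sets of size $1$ or $p-1$ are $d$-progressions for every $d$, and we call them \textbf{trivial}.
A nontrivial progression determines $d$ up to sign.

\begin{lemma}\label{progressions}
Let $T=\{v,a,b\}$ be free, pairwise joined, and not heavy, with its three numbers $\rho$ at least $-2$.
\begin{enumerate}[(1)]
\item If $T$ is strict, its three gain sets are nontrivial $d$-progressions for a common $d$.
\item Let $T$ be metric.
If one nontrivial gain set, or any two gain sets, are $d$-progressions, then all three are.
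\item Suppose that all three are $d$-progressions, and let $\lambda_{ij}$ be the last term of $\Lambda_{ij}$.
Then there is an integer $\delta\equiv m(T)+1\pmod 2$ with
\[
\delta d=(\lambda_{av}-\lambda_{va})+(\lambda_{vb}-\lambda_{bv})+(\lambda_{ba}-\lambda_{ab}).
\]
We have $|\delta|\leq1$, except that $\delta=\pm2$ may occur if one of the numbers $\rho$ is $-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Keep the notation of the last proof and put $k=|A|+|B|-|C|$.

Suppose that $T$ is strict, so $k\geq2$.
Then $t=\lceil k/2\rceil<k\leq\min(|A|,|B|)$, $|A|+|B|-t<p$, and $|C|\leq p-2$.
Equality in \eqref{chain} means equality in Pollard's theorem, with $r\geq t$ on $C$ and $r\leq t$ off $C$.

If $t\geq2$, Theorem \ref{pollard}(3) shows that $A$ and $B$ are progressions with a common difference, except possibly in its third case.
That case forces $t=2$, $|A|=|B|=|C|=3$, and $B=g-A$.
A nonzero difference then occurs twice in $A$, so $A$ is a progression after all.

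If $t=1$, Vosper's theorem applies unless $|A+B|=p-1$.
In that case $s_0-B=G\setminus A$ for some $s_0$, and the element $s_1$ of $(A+B)\setminus C$ has $r(s_1)=1$.
So $|A\setminus(A+s_1-s_0)|=1$, and again $A$ and $B$ are progressions with a common difference.

Along the progression $A+B$, the function $r$ rises and falls in steps of $1$.
If $A+B$ wraps around $\F_p$, then $r=|A|+|B|-p<t$ on the overlap.
Hence $C$ arises from $A+B$ by removing $\lfloor(k-1)/2\rfloor$ terms at one end and $\lceil(k-1)/2\rceil$ at the other.
This proves all assertions for strict $T$.

If $T$ is not strict, then $\rho_v(a,b)\leq0$ and $A+B\subseteq C$.
This gives (3), with $|\delta|\leq-\rho_v(a,b)$.
If $T$ is also metric, then $C=A+B$ has $|A|+|B|-1$ elements.
So either one of $A,B$ is a singleton, or $|C|=p-1$ and $B$ is a translate of $-(G\setminus A)$, or Vosper's theorem applies.
In each case (2) holds.
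\end{proof}

\subsection{Four vertices}

For $W=\{a,b,c,k\}$, let $\DV(W)$ be the sum of the squared pairwise differences of the three numbers
$m_{ab}+m_{ck}$, $m_{ac}+m_{bk}$, $m_{ak}+m_{bc}$.

\begin{lemma}\label{variance}
If $\Gamma$ is free and pairwise joined, then $\sum_{|W|=4}\DV(W)\leq(\ell-1)\sum_{|T|=3}\gamma_T^2$.
\end{lemma}

\begin{proof}
Let $\Sigma_0=\sum m_{ab}^2$.
Let $\Sigma_1$ and $\Sigma_2$ be the sums of the products of two numbers $m$, over adjacent and over disjoint pairs respectively.
Then
\begin{equation}\label{DV}
\sum\DV(W)=(\ell-2)(\ell-3)\Sigma_0-2(\ell-3)\Sigma_1+4\Sigma_2 .
\end{equation}
Applying \eqref{sums} to each triple gives $2\tau=\Sigma_1-\frac{\ell-2}{2}\Sigma_0+\frac12\sum\gamma_T^2$.
Applying it to $\Gamma$ then gives
\[
(\ell-1)\sum\gamma_T^2-\sum\DV(W)=2(\ell-1)\sum d_i^2-2\Bigl(\sum d_i\Bigr)^2\geq0 .\qedhere
\]
\end{proof}

A set of four vertices is \textbf{regular} if it has no full pair, its three sums differ pairwise by at most $2$, and they are equal in case all four $m(T)$ are even.
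Equivalently, for one (hence every) vertex $v$ of the set, the three numbers $\rho_v$ are finite, differ by at most $2$, and are equal if all are odd.

\begin{lemma}\label{four}
Let $\Gamma$ be free and pairwise joined on four vertices, none simplicial or universal.
Then $\Gamma$ is regular.
If a triple $T$ is heavy, then $m(T)=2p$ and the three numbers $\rho_v$ of the fourth vertex $v$ are $1,0,0$.
\end{lemma}

\begin{proof}
\emph{No pair is full, and all $\rho\geq-2$.}
Suppose that $\rho_v(i,j)\leq-3$, taking $ij$ full if some pair is full.
Let $b$ be the fourth vertex and $T=\{i,j,b\}$.
We may assume that $m_{vi}+m_{vj}\leq m_{bi}+m_{bj}$ and $\rho_v(i,b)\geq\rho_v(j,b)$.
Then $\rho_v(i,b)\geq1$.
By Lemma \ref{wedge}(2), $Q_v$ is nonzero in degree $\nu=m_{ib}+m_{vj}$.

We claim that $Q_v$ has only one generator of degree at most $\nu$, and that its degree is $m_{ib}+m_{jb}$.
If $ij$ is full, then $M(T)$ has the basis $\mathbf1,X,P_{ib}P_{jb}\mathbf{e}_b$, and the first two elements extend to $v$.
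Otherwise
\[
m_{ij}\geq m_{vi}+m_{vj}+2,\qquad m_{jb}\geq m_{ib}+m_{vj}-m_{vi}.
\]
So $\lfloor m(T)/2\rfloor$ and the degrees of $i$ and $j$ in $T$ all exceed $\nu$.
Since $X$ extends to $v$, Lemma \ref{three} gives the claim.

Thus $m_{jb}\leq m_{vj}$.
The pair $jb$ is not full, since otherwise $j$ would be universal.
So $\rho_v(i,b)\geq\rho_v(j,b)$ gives $m_{ib}\leq m_{vi}$.
By the choice of $v$, both are equalities.
Then $\rho_v(j,b)=\rho_v(i,b)$, and Lemma \ref{wedge}(2) gives two independent elements of $Q_v$ in its lowest degree $\nu$.
This contradicts the claim.

\emph{Heavy triples.}
Let $T$ have the most edges, and suppose that $\kappa=m(T)-2p\geq0$.
Let $y_1\geq y_2\geq y_3$ be the three numbers $\rho_v+1$ of the fourth vertex, and let $Y$ be their sum.
Let $\gamma_1,\gamma_2,\gamma_3\leq\max(\kappa,1)$ be the values of $\gamma$ for the corresponding triples through $v$.
The module $Q_v$ is generated by one element, of degree $p+\kappa=\deg v-e$, where $2e=Y-\kappa$.
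By Lemma \ref{wedge},
\begin{equation}\label{ci}
\sum(y_i^2-\gamma_i^2)=4u_v\leq e^2,\qquad 2\leq y_1\leq e,\qquad y_2<e\ \text{ if }y_2\geq2 .
\end{equation}
If $y_2\leq1$, then $y_1+\kappa\leq y_2+y_3\leq2$.
So $\kappa=0$ and $(y_1,y_2,y_3)=(2,1,1)$, as asserted.

Suppose that $y_2\geq2$.
Then $y_1+y_2<2e$, so all $s_i=y_i-\kappa$ are positive.
If $\kappa=0$, then $Y$ is even, $Y\geq6$, and at most two $\gamma_i$ equal $1$.
So $4u_v\geq Y^2/3-2>e^2$, contradicting \eqref{ci}.
If $\kappa\geq1$, put $\eta_i=\kappa-\gamma_i\in[0,\kappa]$.
As $e=\kappa+\frac12\sum s_i$, we get
\[
0\geq4u_v-e^2\geq\kappa\Bigl(\sum s_i+\sum\eta_i-\kappa\Bigr)+\sum s_i^2-\tfrac14\Bigl(\sum s_i\Bigr)^2 .
\]
Hence $\sum s_i+\sum\eta_i<\kappa$.
So all $\gamma_i\geq2$, and all four triples are heavy.

Let $N=p-\kappa$ be the number of edges missing from $T$.
Then $2N=\sum(y_i-\gamma_i)<\kappa<e$.
The product of the forms of the missing edges lies in $I_v$.
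So one generator of this complete intersection has degree at most $N$, and $u_v\leq N(e-N)=N(\deg v-2p)$.
But
\[
u_v=\sum_{ab\subset T}(p-m_{ab})(m_{va}+m_{vb}-p)>N(\deg v-2p),
\]
since no pair is full.
This contradiction proves the assertion on heavy triples.

\emph{Regularity.}
Now all $\gamma_T\in\{0,1\}$ and $\gamma_T\equiv m(T)\pmod 2$.
By Lemma \ref{variance}, $\DV\leq12$, and $\DV=0$ if all $m(T)$ are even.
A difference of at least $3$ would give $\DV\geq14$.
\end{proof}

\begin{lemma}\label{fill}
Let $\Gamma$ be free and pairwise joined.
Suppose that $\rho_v(b,c)=2$ and that all open wedges at $v$ lie over $bc$.
Then adding a suitable edge between $b$ and $c$ to $\Gamma-v$ gives a free gain graph.
\end{lemma}

\begin{proof}
There are two open wedges, and $I_v$ is a complete intersection of degrees $1$ and $2$.
Let $f$ lie in exactly one of them.
Then $\alpha_f\notin I_v$, so $f$ is removable by Lemma \ref{wedge}(4).
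By (F2), $\Gamma/f$ is free, and it has the required form.
\end{proof}

\section{Proof of Theorem \ref{removable}}\label{sec:removable}

Let $\Gamma$ be a counterexample.
Thus $\Gamma$ is free and pairwise joined, it has no removable edge and no universal vertex, and it is not a heavy triple.
We will describe $\Gamma$ by intervals on the real line and then find a removable edge.

When a vertex $v$ is fixed, we write $\rho=\rho_v$ and $n_a=m_{va}-1$.
In the absence of full pairs,
\begin{equation}\label{base}
\begin{gathered}
m_{ab}=n_a+n_b+1-\rho(a,b),\qquad \rho_a(v,b)=2n_a-\rho(a,b),\\
\rho_a(b,c)=2n_a-\rho(a,b)-\rho(a,c)+\rho(b,c).
\end{gathered}
\end{equation}

\subsection*{Step 1. Every vertex $v$ has $\rho_v(b,c)\geq2$ for some $b,c$}

Otherwise there is at most one open wedge at $v$ over each pair.
Form a graph $H$ on the edges at $v$, joining two unless they form an open wedge.
We claim that $H$ is chordal.

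By (F1), an induced cycle of length at least $4$ contains two parallel edges $f_1,f_2$, say from $v$ to $a$.
They are consecutive on the cycle.
No member of the cycle forms an open wedge with both, so the length is $4$.
Let $g_1,g_2$ be the other members, with $\{f_1,g_1\}$ and $\{f_2,g_2\}$ open.
They lead to distinct vertices $b$ and $c$.

For the gain graph on $\{v,a,b,c\}$, the zero set of $I_v$ in $\mathbb P^3$ consists of the two skew lines of these wedges and at most one line over $bc$.
The third line could meet both others only if it came from $\{g_1,g_2\}$, which is not open.
So the zero set is disconnected.
This contradicts the Cohen--Macaulay property in Lemma \ref{wedge}(1).

By Dirac's theorem \cite{Dir}, some $f\in H$ has pairwise adjacent neighbours.
Every open wedge at $v$ then contains a non-neighbour of $f$.
So the product of the forms of these non-neighbours lies in $I_v$.
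By Lemma \ref{wedge}(4), $f$ is removable, a contradiction.

\subsection*{Step 2. No pair is full, all $\rho\geq-2$, and all $4$-sets are regular}

It suffices to prove the first two assertions.
Indeed, a $4$-set with a simplicial vertex $v$ then has all $\rho_v\in[-2,0]$, and Lemma \ref{four} covers the others.

Suppose that they fail.
Then there are $v,i,j$ with $vi$ and $vj$ not full and $\rho_v(i,j)\leq-3$.
For if not, some pair is full, and being non-full is a transitive relation.
Its classes have at least two elements each, and two vertices from each of two classes contradict Lemma \ref{four}.
Fix $i,j$, and choose such a $v$ minimizing first $m_{vi}+m_{vj}$ and then $\deg v$.

\emph{(a) We have $\rho(i,b)\leq0$ and $\rho(j,b)\leq0$ for all other $b$.}
Suppose that $\rho(i,b)\geq1$.
The set $\{v,i,j,b\}$ is not regular and has no universal vertex, so it has a simplicial one.
This is not $v$, and it is not $i$ or $j$ because $m_{ij}>m_{vi},m_{vj}$.
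So it is $b$, and $m_{ba}+m_{bv}-1\leq m_{va}$ for $a=i,j$.
Minimality gives $m_{bv}=1$ and $m_{bi}=m_{vi}$.
Thus $\rho(i,b)=0$, a contradiction.

\emph{(b)} Take $b,c$ with $\rho(b,c)\geq2$.
By (a) they differ from $i$ and $j$.
For $a\in\{i,j\}$, the set $W_a=\{v,a,b,c\}$ has no universal vertex.
The vertex $a$ is not simplicial in it, since (a) gives $m_{ab}\geq m_{vb}$ and $m_{ac}\geq m_{vc}$.
If $b$ is simplicial in it, then $m_{ab}+m_{vb}-1\leq m_{va}$, and (a) forces $m_{vb}=1$ and $m_{ab}=m_{va}$.
The same holds for $c$.
If neither is simplicial, then $W_a$ is regular, so
\begin{equation}\label{zero}
\rho(b,c)=2,\qquad\rho(a,b)=\rho(a,c)=0 .
\end{equation}

Suppose that $m_{vb}=1$.
Then $m_{vc}\geq m_{bc}+2$, so in every case $m_{ab}=m_{va}$ for $a=i,j$.
The choice of $v$ gives $\deg b\geq\deg v$.
Hence $m_{bk}>m_{vk}$ for some $k$.
The set $\{v,b,c,k\}$ has no universal vertex.
It has no simplicial vertex either, since $\rho_b(v,k)$, $\rho_c(v,b)$, and $\rho_k(v,b)$ are positive.
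But $\rho(b,c)\geq2$ and $\rho(b,k)\leq-1$, contradicting Lemma \ref{four}.
So $n_b\geq1$, and likewise $n_c\geq1$.
Therefore $W_i$ and $W_j$ are regular, and \eqref{zero} holds for $a=i,j$.

\emph{(c)} Apply Lemma \ref{fill} to $\{v,i,j,b,c\}$.
We obtain a free gain graph on $\{i,j,b,c\}$ with one more edge between $b$ and $c$.
It has no universal vertex, and in it
\[
\rho_b(i,c)=\rho_b(j,c)=2n_b-1,\qquad\rho_b(i,j)\leq2n_b-3 .
\]
So it is not regular, and $b$ is not simplicial.
By symmetry $c$ is not simplicial.
Neither is $i$, as $\rho_i(j,b)=m_{ij}+m_{vi}-m_{vj}-1\geq1$, and neither is $j$.
This contradicts Lemma \ref{four}.

\subsection*{Step 3. No triple is heavy}

Let $m(T)=2p+\kappa$ with $\kappa\geq0$.
Then $\ell\geq4$, and no vertex of $T$ is simplicial in $T$.
For $w\notin T$ put
\[
D_w=\sum_{a\in T}m_{wa},\qquad\sigma_w=\sum_{ab\subset T}\rho_w(a,b)=2D_w-m(T)-3 .
\]
By Lemma \ref{four}, either $w$ is simplicial in $T\cup\{w\}$ and $-6\leq\sigma_w\leq0$, or $\kappa=0$ and $\sigma_w=u_w=1$ there.
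In the second case call $w$ \emph{exceptional}.

The module $M(T\cup\{w\})$ has a basis consisting of $\mathbf1$, $X$, and two more elements.
If $w$ is not exceptional, their degrees are $D_w$ and $p+\kappa$, and $p+\kappa\geq D_w-1$ because $\sigma_w\equiv\kappa+1\pmod2$.
If $w$ is exceptional, both degrees are $p+1=D_w-1$ by \eqref{sums}.

Let $v,w\notin T$ with $\mu=m_{vw}-1\geq1$ and $\Delta=D_w-D_v\geq0$.
Summing the inequalities $m_{vw}+m_{ab}\leq m_{va}+m_{wb}+2$ over $a\neq b$ in $T$ gives $6\mu\leq12+\sigma_v+\sigma_w$.
So either $\mu=1$ and $\Delta\leq3$, or $\mu=2$ and $\Delta\leq1$.

Work in $T\cup\{v,w\}$.
There $Q_v$ is generated by two elements of degree at least $\deg v-e$, where $e=\mu+2-\Delta$.
Also $u_v\geq\sum_{a\in T}\rho_v(w,a)=3\mu-\Delta$.
The bound $u_v\leq e^2/3$ of Lemma \ref{wedge}(3) rules out $(\mu,\Delta)=(2,0),(2,1),(1,1),(1,2)$.
If $(\mu,\Delta)=(1,0)$, the bound is attained, so $w$ is exceptional.
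Then $v$ is exceptional too, which gives $u_v\geq4$, a contradiction.
Therefore
\begin{equation}\label{outside}
\mu=1,\qquad\Delta=3,\qquad v\text{ is simplicial in }T\cup\{v,w\},
\end{equation}
the last assertion because $e=0$.

Choose $v\notin T$ minimizing first $D_v$ and then $\deg v$, and take $b,c$ with $\rho(b,c)\geq2$.
They are not both in $T$; say $b\notin T$.
If $m_{vb}=1$, regularity gives $m_{bk}\leq m_{vk}$ for all $k$, strictly for $k=c$.
This contradicts the choice of $v$.
So \eqref{outside} applies to $v$ and $b$.
It shows that $c\notin T$, and then it applies to $v$ and $c$ as well.

Thus $m_{vb}=m_{vc}=2$, $m_{bc}=1$, and $D_b=D_c$.
Lemma \ref{fill}, applied to $T\cup\{v,b,c\}$, gives a free gain graph on $T\cup\{b,c\}$ in which $b,c$ have $(\mu,\Delta)=(1,0)$.
The exclusion of this case above used only freeness, so we have a contradiction.

\subsection*{Step 4. All gain sets are $d$-progressions for a common $d$}

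Steps 1 and 2 show that $p\geq3$, and the assertion is trivial for $p=3$.
Let $p>3$, and let $v$ have minimal degree.
We have $\deg a-\deg v=\sum_{k\neq a,v}(n_a-\rho(a,k))\geq0$.
So if some $\rho(a,k)$ exceeds $n_a$, another is less than $n_a$.
By regularity,
\begin{equation}\label{mindeg}
\rho(a,k)\leq n_a+1\quad\text{for all }a,k .
\end{equation}
Hence, by \eqref{base}, a triple $\{v,i,j\}$ with $\rho(i,j)\geq0$ is metric unless, up to exchanging $i$ and $j$,
\begin{equation}\label{twin}
n_i=0,\qquad\rho(i,j)=1 .
\end{equation}
In that case some $k$ has $\rho(i,k)=-1$, and then $\rho(j,k)=0$ by regularity.

Take $b,c$ with $\rho(b,c)\geq2$ and $n_b\leq n_c$.
By \eqref{mindeg}, $n_b\geq1$.
If $n_b=1$, then $\Lambda_{vb}$ has two elements.
If $n_b\geq2$, then $\{v,b,c\}$ is strict by \eqref{mindeg}.
In both cases $\Lambda_{vb}$ is a nontrivial $d$-progression for some $d$.
We now apply Lemma \ref{progressions}(2) repeatedly, checking by \eqref{base} that each triple used is metric.

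\emph{The sets $\Lambda_{va}$ and $\Lambda_{ab}$.}
Regularity gives $\rho(a,b)\geq0$.
So we may use $\{v,a,b\}$ unless $n_a=0$ and $\rho(a,b)=1$.
In that case $m_{va}=1$ and $m_{ab}=n_b$, so we may assume that $n_b\geq2$.
Then $\Lambda_{bc}$ is a nontrivial $d$-progression.
By \eqref{mindeg} and regularity, $\rho(a,c)\in\{0,1\}$ and $\rho(b,c)=2$.
So $\{a,b,c\}$ is metric, and we use it.

\emph{The sets $\Lambda_{ij}$ with $\rho(i,j)<0$.}
Regularity shows that $i,j\notin\{b,c\}$, that $\rho(i,b),\rho(j,b)\in\{0,1\}$, and that $\rho(i,b)+\rho(j,b)\leq\rho(i,j)+2$.
So $\{i,j,b\}$ is metric, and two of its gain sets are known.

\emph{The remaining sets $\Lambda_{ij}$.}
We use $\{v,i,j\}$ unless \eqref{twin} holds.
If it holds, take $k$ as above.
Then $\Lambda_{ik}$ is known, and so is $\Lambda_{jk}$ from the metric triple $\{v,j,k\}$.
As $\rho_i(j,k)=0$, the triple $\{i,j,k\}$ is metric, and we use it.

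\subsection*{Step 5. An interval model}

Lemma \ref{progressions}(3) attaches an integer $\delta$ to each ordered triple, alternating in the vertices.
The alternating sum of the four values on a $4$-set is even, and its product with $d$ is zero in $G$.
So it is a multiple of $2p$, and zero if $G=\Z$.

We claim that $|\delta|\leq1$ always.
Let $\rho_v(i,j)=-2$ for some $v$, and take $b,c$ with $\rho_v(b,c)\geq2$ and $m_{vb}\geq2$.
Regularity gives $\rho_v(i,b)=\rho_v(j,b)=0$.
By \eqref{base}, the three triples in $\{v,i,j,b\}$ through $b$ are metric with an odd number of edges.
They have $\delta=0$, and hence so does $\{v,i,j\}$.

As $2p>4$, all the alternating sums vanish.
So there are integers $\beta_{ab}=-\beta_{ba}\equiv m_{ab}-1\pmod2$ whose cyclic sum on each triple is $\delta$.
Put $t_{ab}=(m_{ab}-1+\beta_{ab})/2$.
The elements $\lambda_{ab}-t_{ab}d$ are antisymmetric and have zero cyclic sums, so they have the form $g_a-g_b$.
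After rescaling the coordinates and replacing $q$ by $q^d$, we may therefore assume that
\[
\Lambda_{ab}=\{-t_{ba},\dots,t_{ab}\}.
\]
The sum of these integer representatives around a triangle in $T$ has absolute value at most $(m(T)-2)/2<p$.
So a triangle is balanced if and only if this integer sum is zero.

For distinct $a,b,c,k$ we have
\begin{equation}\label{fourcycle}
t_{ab}+t_{ck}-t_{ak}-t_{cb}\leq1 .
\end{equation}
Indeed, twice the left side is $m_{ab}+m_{ck}-m_{ak}-m_{cb}$ plus the sum of $\beta$ around the cycle $a,b,c,k$.
The latter is a sum of two values of $\delta$ in two ways, which together involve all four triples.
A total of $4$ would need $m_{ab}+m_{ck}-m_{ak}-m_{cb}=2$ and all four values odd.
Regularity excludes this.

We claim that there are real numbers $L_a,R_a$ with
\begin{equation}\label{model}
t_{ab}=\lfloor R_a-L_b\rfloor\qquad(a\neq b).
\end{equation}
This is a system of difference constraints on the bipartite graph joining $R_a$ to $L_b$ for $a\neq b$.
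It is solvable if the alternating sum of $t$ around each cycle of length $2n$ is at most $n-1$.
If a chord splits a cycle into two for which this holds, then it holds for the cycle.
Chordless cycles have $n\leq3$, and for these it follows from \eqref{fourcycle} and $|\delta|\leq1$.

Every solution has $L_v<R_v$.
For an open wedge at $v$ gives $t_{av}+t_{vb}\geq t_{ab}+1>R_a-L_b$ for some $a,b$.
With $J_a=[L_a,R_a]$, the set $\Lambda_{ab}$ consists of the integers $g$ for which $J_a$ meets $J_b+g$.

Call the classes of the $L_a$ and $R_a$ in $\mathbb R/\Z$ \textbf{marks}, and choose a solution with the fewest marks.
Then for each mark $P$ there are $i\neq j$ with $R_i\equiv L_j\equiv P$.
Otherwise we could move the left endpoints at $P$ to the next mark and the right endpoints at $P$ to the previous one, preserving \eqref{model}.

\subsection*{Step 6. Covers of the circle}

Put $k_a=\lfloor R_a-L_a\rfloor$.
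The \textbf{arc} of $a$ is the image of $[L_a,R_a-k_a]$ in $\mathbb R/\Z$, and the \textbf{co-arc} of $a$ is its complement.
We claim:
\begin{quote}
(H) If a family of arcs covers the circle, then two of them do. The same holds for co-arcs.
\end{quote}
Consider a minimal cover with $n\geq3$ members.
In their cyclic order, each member meets exactly its two neighbours, each in one component.

If $n=3$, the complements also form a minimal cover, so we may assume that the members are arcs.
For each pair $ab$ there is then exactly one integer $g_{ab}$ such that $[L_a,R_a-k_a]$ meets $[L_b,R_b-k_b]+g_{ab}$.
We have $t_{ab}=g_{ab}+k_a$, and the cyclic sum of the $g_{ab}$ is $\pm1$.
This gives $\delta=\pm2$, which is impossible.

Let $n\geq4$, and let $\varepsilon$ be the adjacency matrix of the $n$-cycle.
On these $n$ vertices, $m_{ab}=k_a+k_b+\varepsilon_{ab}$ in the case of arcs, and $m_{ab}=k_a+k_b+2-\varepsilon_{ab}$ in the case of co-arcs.
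So $\DV$ and the parity of $m(T)$ can be computed from $\varepsilon$.
We find $\sum\gamma_T^2=n(n-4)$, and \eqref{DV} gives $\sum\DV=n(n-2)(n-3)$.
As $(n-2)(n-3)>(n-1)(n-4)$, this contradicts Lemma \ref{variance}.

\subsection*{Step 7. A good mark}

Call a mark $P$ \textbf{good} if
\begin{enumerate}[(a)]
\item some arc equals $\{P\}$, or
\item there is a mark $P'\neq P$ lying in every arc that contains $P$.
\end{enumerate}
We show that a good mark exists.
Suppose not.
Then there are at least two marks.
Divide the circle into \emph{cells}, namely the marks and the open segments between them.
Discard all vertices whose co-arc is a single cell, and call the arcs and co-arcs of the remaining vertices \emph{sides}.

Since (a) fails, no side is a single cell.
Since (b) fails, at each mark some remaining arc begins and some remaining arc ends.
So at each boundary between two cells, a side of the appropriate type begins and a side of the other type ends.
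These properties and (H) are symmetric in the two types, and we use nothing else.

Let $F$ be a side properly containing no other side, and let $s$ be its second cell.
There are sides $F_1,F_2$ of the same type as $F$, with $F_1$ ending just before $s$ and $F_2$ beginning just after $s$.
By minimality, $F$ cannot cover the circle together with one side of its own type.
If $F_1$ and $F_2$ met, then $F,F_1,F_2$ would cover the circle with only $F$ containing $s$, contradicting (H).
So $F_1\cap F_2=\varnothing$.

In particular, there are connected unions $U$ of sides of one type that are disjoint from some side of that type.
Take such a $U$, of either type, with the most cells.
Among the sides of its type disjoint from $U$, let $F$ be the one ending first after $U$, and the shortest if there is a tie.
Then $F$ properly contains no side of its own type.
It contains no side of the other type either, since then the complement of $F$ would be a larger choice of $U$.

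So we obtain $s,F_1,F_2$ as above.
The side $F_1$ ends before $F$ does, so it meets $U$.
Thus $U\cup F_1$ is connected and larger than $U$, and by maximality it meets $F_2$.
The connected set $U\cup F_1\cup F_2$ contains both neighbours of $s$ but not $s$.
So it is the complement of $s$.
By (H), $F$ covers the circle together with one side of its own type, a contradiction.

\subsection*{Step 8. A removable edge}

Let $P$ be a good mark, and choose $i\neq j$ with $R_i\equiv L_j\equiv P$.
In case (a) we may choose them so that $J_i$ or $J_j$ has integer length.
Let $f=[i,j,t_{ij}]$.
The intervals $J_i$ and $J_j+t_{ij}$ meet only in the point $R_i$.

Let $K$ be the set of integer translates $J_a+g$ containing $R_i$.
Let $h_a$ be the number of these belonging to $a$, and let $h=|K|$.
The balanced triangles through $f$ correspond to the members of $K$ with $a\neq i,j$.
So $f$ lies in $\deg i-n_f$ open wedges at $i$, where
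\[
n_f=m_{ij}+\sum_{a\neq i,j}h_a .
\]
The number $m_{ij}$ is one more than the integer part of the total length of $J_i$ and $J_j$.
Also $h_i=k_i+1$ and $h_j=k_j+1$.
Hence $n_f\leq h$, and $n_f=h-1$ in case (a).

Put $F_K(\xi)=\prod(\xi-q^gx_a)$, the product over $J_a+g\in K$.
Its roots are distinct, since no pair is full.
In case (a) let $\varphi=1/F_K$.

In case (b), each $a$ has at least $h_a$ translates containing a fixed lift of $P'$.
Choose $h_a$ of them for each $a$ to form a set $K'$.
Then $F_{K'}(0)=cF_K(0)$ for a constant $c\neq0$.
Let
\[
\varphi=\frac1\xi\Bigl(\frac1{F_K}-\frac c{F_{K'}}\Bigr),
\]
which has no pole at $\xi=0$.

In both cases let $\omega_a$ be the sum of the residues of $\varphi\,d\xi$ at the poles of the form $\xi=q^gx_a$.
Then $\omega$ is homogeneous of degree at most $-n_f$.

We check that $\sum\omega_a\theta_a$ is a polynomial for each spline $\theta$.
It has no pole along $x_a=0$, because $\omega_a$ is the sum of the residues at all poles tending to $0$ there.
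Along $x_a=q^gx_b$, the poles of each summand of $\varphi$ collide in pairs.
This happens only for $g\in\Lambda_{ab}$, since the members of $K$, and those of $K'$, have a common point.
Then $\theta_a\equiv\theta_b$ on that hyperplane, and the singular parts of each pair cancel.
Thus $\omega\in M(\Gamma)^*$.

The translates $J_i+g$ and $J_j+t_{ij}+g$ meet only in $R_i+g$.
So exactly one pair of poles from $K$ collides along $\alpha_f=0$, and none from $K'$.
Hence $\omega_i$ has a simple pole there.
The form $P_i\omega_i\in I_i$ has degree at most $\deg i-n_f$ and is not divisible by $\alpha_f$.
By Lemma \ref{wedge}(4), $f$ is removable.
This contradiction proves Theorem \ref{removable}.\qed

\section{Proofs of Theorems \ref{main} and \ref{example}}\label{sec:main}

\begin{lemma}\label{special}
Let $G=\F_p$, and let $M(\Gamma)$ be the module of either $\cA(\Gamma)$ or $\B(\Gamma)$.
\begin{enumerate}[(1)]
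\item If $v$ is universal, then $M(\Gamma)\cong S\oplus M(\Gamma-v)(-p)$.
\item If $\ell=3$ and the $N=3p-|E|$ missing edges contain no balanced triangle, then $M(\Gamma)$ is free with exponents $p$ and $2p-N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Up to sign, $P_{va}=X_a-X_v$.
So the splines with $\theta_v=0$ are exactly those with $\theta_a=(X_a-X_v)\theta'_a$ for some $\theta'\in M(\Gamma-v)$.

(2) If $N=0$, the exponents are $p$ and $2p$ by (1).
Delete the missing edges one at a time.
By hypothesis, each contraction consists of a full pair and has exponent $p$.
So (F2) applies at every stage.
\end{proof}

\begin{theorem}[Restatement of Theorem \ref{main}]
For every gain graph $\Gamma$, the arrangement $\cA(\Gamma)$ is free if and only if $\B(\Gamma)$ is free.
\end{theorem}

\begin{proof}
It suffices to show, for each family of Section \ref{sec:family}, that the special fibre is free if and only if the general fibre is.
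For $G=\F_p$ this is the theorem.
For $G=\Z$ the general fibre does not depend on $q_0$, so we apply the statement with $q_0=1$ and with $q_0$ equal to the given parameter.

One direction is Proposition \ref{lift}.
For the other, we use induction on $\ell$ and then on $|E|$.
The case $\ell\leq2$ is clear.
Let $\ell\geq3$ and let the general fibre be free.
By (F1) and induction, $M_0(U)$ is free for all $U\subsetneq V$.
By Proposition \ref{nonjoined} we may assume that $\Gamma$ is pairwise joined, so Theorem \ref{removable} applies.

Suppose that an edge $f$ is removable.
By (F2), the general fibres for $\Gamma\setminus f$ and $\Gamma/f$ are free with nested exponents.
By induction their special fibres are free, with the same exponents.
So $M_0(\Gamma)$ is free by (F2).

If $\Gamma$ has a universal vertex, we use Lemma \ref{special}(1).

Finally, let $\Gamma$ be a heavy triple $\{v,a,b\}$.
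Lemma \ref{three} gives $u_v(a,b)=(p-m_{ab})(m_{va}+m_{vb}-p)$.
Each of the $p-m_{ab}$ missing edges between $a$ and $b$ closes at least $m_{va}+m_{vb}-p$ wedges at $v$, so it closes exactly that many.
This means that it lies in no balanced triangle of missing edges.
So $M_0(\Gamma)$ is free by Lemma \ref{special}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
The set $Z=\{\pm1,\pm5\}\subset\F_{13}$ satisfies $Z+Z=\F_{13}\setminus Z$.
Let $\ell=3$ and $\Lambda_{ab}=Z+Z$ for all pairs.
The twelve missing edges contain no balanced triangle.
By Lemma \ref{special}(2), both spline modules are free with exponents $13$ and $14$.
So $\cA(\Gamma)$ has exponents $(0,1,13,14)$, and $\B(\Gamma)$ has exponents $(1,14,15)$.

Divisional freeness requires a hyperplane whose restriction has characteristic polynomial dividing that of the arrangement \cite{Abe}.
Contracting an edge of gain $g\in Z+Z=Z-Z$ leaves $n=13-|Z\cap(Z+g)|\leq12$ edges.
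The corresponding restrictions have exponents $(0,1,n)$ and $(1,n+1)$.
The restriction of $\cA(\Gamma)$ to the hyperplane at infinity has exponents $(0,1,2)$.
The restriction of $\B(\Gamma)$ to a coordinate hyperplane has exponents $(1,10)$.
In no case does the required divisibility hold.
\end{proof}

\end{document}
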